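\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fl}{\operatorname{fl}}

\title{Prolate-spheroidal spectra for general wave functions\\ and several bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral theory of time-band limiting for the sinc, Bessel and Airy kernels was built on commuting differential operators. We develop it without them. Our first theorem holds for the wave function of every Schr\"odinger or Dirac operator on a half-line, and more generally in every de Branges space. For one band the eigenvalues $\lambda_k$ are simple, and the $k$-th eigenfunction has only real zeros, exactly $k$ of them in the band. Under mild bounds the numbers $t_k=\log\frac{\lambda_k}{1-\lambda_k}$ are polynomially separated.

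Our main theorem treats any finite union of bands and spectral measures in the Szeg\H o class. Away from finitely many critical exponential rates, the $t_k$ are, up to $o(1)$, the zeros of the Riemann theta function of a hyperelliptic curve along a line. This determines the individual eigenvalues that are exponentially close to $0$ or $1$, and appears to be new already for the sinc kernel on two intervals. A third theorem extends the formula of Fuchs, with its constant, to this setting. It applies in particular to real rational solutions of the KdV equation.
\end{abstract}

\section{Background}

\subsection{Time-band limiting and commuting operators}
Slepian, Landau and Pollak \cite{SP,LP} studied the operator with kernel $\frac{\sin c(x-x')}{\pi(x-x')}$ on $L^2(-1,1)$ through a Sturm--Liouville operator that commutes with it. It follows that the eigenvalues $\lambda_0>\lambda_1>\cdots$ are simple and that the $k$-th eigenfunction has $k$ zeros in $(-1,1)$. The eigenfunctions can be computed stably, although the eigenvalues cluster exponentially. By the same route Fuchs \cite{Fuchs} proved that, for fixed $k$,
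\begin{equation}\label{fuchs}
1-\lambda_k\sim \frac{4\sqrt\pi\,8^k}{k!}\,c^{k+1/2}e^{-2c},\qquad c\to\infty .
\end{equation}
Slepian \cite{S64} and Tracy and Widom \cite{TW} treated the Bessel and Airy kernels similarly.

The search for further examples led to the bispectral problem \cite{DG}. Casper and Yakimov \cite{CY} and Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ} constructed commuting or reflected differential operators for large classes of bispectral wave functions, among them those of the rational KdV solutions \cite{AMM}. The goal set out in \cite{CGYZ} is a spectral analysis, including eigenvalue asymptotics, that reaches beyond the three classical kernels. Commuting operators can reach only part of it. Bispectral wave functions are rare, the operators typically have high order, and none is known for the sinc kernel on two or more intervals.

\subsection{Wave functions and de Branges spaces}
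Let $\psi(y,z)$ solve $-\partial_y^2\psi+V\psi=z\psi$ on $y>0$, with real $V$ and fixed real data at $y=0$, and let $\mu$ be a spectral measure. Then
\[
K(z,z')=\int_0^c\psi(y,z)\overline{\psi(y,z')}\,dy
\]
is the reproducing kernel of a Hilbert space $\HH$ of entire functions with the following properties \cite{dB}.
\begin{itemize}
\item $\HH$ lies isometrically in $L^2(\mu)$, and point evaluations are continuous.
\item If $f\in\HH$, then $f^\#(z):=\overline{f(\bar z)}$ is in $\HH$.
\item If $f\in\HH$ and $f(z_0)=0$, then $f/(z-z_0)\in\HH$.
\end{itemize}
By a \textbf{de Branges space} we mean any space with these properties, $\mu$ being a locally finite measure on $\R$. Dirac operators, orthogonal polynomials and the sinc, Bessel and Airy kernels give further examples.

Given a union of bands $S\subset\R$, the time-band limiting operator is the integral operator with kernel $K$ on $L^2(S,\mu)$. Its eigenfunctions with eigenvalue $\lambda\ne0$ are the $f\in\HH$ with
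\begin{equation}\label{eig}
\int_S f\bar h\,d\mu=\lambda\int_\R f\bar h\,d\mu\qquad\text{for all }h\in\HH .
\end{equation}

\subsection{Earlier work on the eigenvalues}
For the sinc kernel on one interval much more than \eqref{fuchs} is known; see \cite{S65,BK,Kul}. For several intervals there are the counting law of Landau and Widom \cite{LW} and recent bounds such as \cite{KDL,GHM}. There are also theta function asymptotics for the Fredholm determinant \cite{W95,DIZ}. These results do not determine individual eigenvalues.

For general measures, Prokhorov, Saff and Yattselev \cite{PSY} found $n$-th root asymptotics in a related problem for polynomials, and Parfenov \cite{Par} found a Szeg\H o-type formula for the singular values of embeddings of a Hardy space. Melkman \cite{Mel} used the zeros of the classical eigenfunctions in $n$-width problems. Abreu and Speckbacher \cite{AS} study the sets that maximize $\lambda_0$, also in de Branges spaces. Closest in form to our main theorem is the work of Bertola, Katsevich and Tovbis \cite{BKT}, who located the singular values of a multi-interval Hilbert transform on a theta divisor by Riemann--Hilbert methods.

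Our proofs borrow Widom's Hardy spaces of multivalued functions \cite{W69}, Totik's discretization of potentials \cite{Tot} (see \cite{DY} for recent results on varying weights), and the half-order differentials of \cite[Ch.~6]{Fay}.

\section{Integral operators of arbitrary wave functions}

\subsection{Levels}
Throughout, $S$ is open and $\mu(\partial S)=0$. We assume that the support of $\mu$ has an accumulation point in $S$ and one in $\R\setminus\overline S$. If $S$ is bounded the operator is of trace class, and \eqref{eig} has eigenvalues $1>\lambda_0\ge\lambda_1\ge\cdots>0$ with eigenfunctions $f_k$.

\begin{de}
The \textbf{level} of $f_k$ is $t_k=\log\frac{\lambda_k}{1-\lambda_k}$.
\end{de}

The numbers $e^{t_k}$ are the min-max values of $\int_S|f|^2d\mu\big/\int_{S^c}|f|^2d\mu$. Put
\[
\nu_t=(1_{S^c}-e^{-t}1_S)\,\mu .
\]
Then $f$ is an eigenfunction of level $t$ if and only if
\begin{equation}\label{null}
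\int f\bar h\,d\nu_t=0\qquad\text{for all }h\in\HH .
\end{equation}
The negative index of the form $\int|f|^2d\nu_t$ is the number of levels above $t$.

\subsection{First general theorem -- oscillation and separation}

\begin{thm}\label{T1}
Let $\HH$ be any de Branges space. Let $S$ be a bounded interval, or a half-line on which the operator is compact.
\begin{enumerate}
\item[(i)] All eigenvalues are simple.
\item[(ii)] All zeros of $f_k$ in $\C$ are real and simple. None is an endpoint of $S$, and exactly $k$ lie in $S$.
\item[(iii)] Let $S=(-1,1)$. If $L^{-1}dx\le d\mu\le L\,dx$ on $[-2,2]$, and $K(z,z)\le e^M$ for $|z|\le4$ with $M\ge1$, then
\[
t_k-t_{k+1}\ge \frac{1}{C_L\,(M+|t_k|)^2},
\]
where $C_L$ depends only on $L$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{T1}}
Let $\omega$ be a real polynomial of degree one or two that vanishes at the finite endpoints of $S$ and is negative on $S$. Then $\omega\nu_t$ is a \emph{positive} measure. So we can argue as one does for the zeros of orthogonal polynomials.

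\emph{Step 1.} Let $f$ be an eigenfunction of level $t$. If $f$ vanished at an endpoint $a$, then $h=f\omega/(z-a)^2$ would lie in $\HH$ and $\int f\bar h\,d\nu_t>0$, contrary to \eqref{null}. So evaluation at $a$ is injective on the eigenspace. This proves (i), and we may take $f=f^\#$. A non-real or multiple zero $z_0$ is excluded in the same way by $h=f\omega/((z-z_0)(z-\bar z_0))$.

\emph{Step 2.} Let $z_i$ be the zeros of $f=f_k$, and put $h_i=f/(z-z_i)$ and $t=t_k$. The functions $f/((z-z_i)(z-z_j))$ for $i\neq j$, and $(\omega-\omega(z_i))f/(z-z_i)^2$, lie in $\HH$. Hence \eqref{null} gives
\begin{equation}\label{sign}
\int h_ih_j\,d\nu_t=0\quad(i\ne j),\qquad \omega(z_i)\int h_i^2\,d\nu_t=\int h_i^2\,\omega\,d\nu_t>0 .
\end{equation}
So the form is negative definite on the span of the $h_i$ with $z_i\in S$. The number $Z$ of zeros in $S$ is therefore at most $k$.

Let $q=\prod_{z_i\in S}(z-z_i)$. The entire functions $h$ with $qh\in\HH$ form a de Branges space in $L^2(q^2\mu)$. In it $f/q$ is an eigenfunction of level $t$ without zeros in $S$. By the previous paragraph, the top eigenfunction of this space has no zeros in $S$ either. These two real functions are not orthogonal on $S$, so they have the same level. Hence $\int|h|^2d\nu_t\ge0$ on a subspace of $\HH$ of codimension at most $Z$, and $k\le Z$. This proves (ii).

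\emph{Step 3.} We may assume that $\delta=t_k-t_{k+1}\le1$. Let $t$ be the midpoint of the two levels, and give $\HH$ the norm of $L^2(|\nu_t|)$. If $\|h\|=1$, then $|h|\le e^{(M+|t|)/2}$ for $|z|\le4$. So on $[-2,2]$ the function $h$ is within $e^{-|t|/2}$ of its Taylor polynomial $p$ of degree $d=\lceil2(M+|t|)\rceil$. On each of the intervals $J=[-2,-1],[-1,1],[1,2]$ we have $\sup_J|p|^2\le(d+1)^2\int_J|p|^2$. Thus $|h|^2|\nu_t|$ has density $O_L(d^2)$ on $[-2,2]$. For some $r\in(0,1)$ with $1/r=O_L(d^2)$, at most half of its mass lies within distance $r$ of $\pm1$.

In this norm the form $\nu_t$ is represented by the operator that multiplies $f_j$ by $\tanh\frac{t-t_j}2$. Choose a real $h\ne0$ in the span of $f_k$ and $f_{k+1}$ with $h(-1)=0$, and put $h^*=h\,\frac{z-1}{z+1}\in\HH$. Away from the $r$-neighbourhood of $\pm1$, both $|h^*/h|$ and $|h/h^*|$ are at least $r/3$. Therefore
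\[
\frac r6\,\|h\|\,\|h^*\|\le\int|hh^*|\,d|\nu_t|=\int hh^*\,d\nu_t\le\tanh(\delta/4)\,\|h\|\,\|h^*\| .
\]
So $\delta\ge2r/3$. \qed

\begin{rem}
Part (iii) makes the eigenfunctions well conditioned. Replace $\mu$ by $e^v\mu$ with $|v|\le\varepsilon\le1$. By min-max each level moves by at most $2\varepsilon$. By \eqref{null} and the operator in Step 3, $f_k$ then turns in $L^2(|\nu_{t_k}|)$ by an angle $O(\varepsilon/\min(\delta,1))$, where $\delta$ is the distance from $t_k$ to the nearest other level.
\end{rem}

\begin{rem}
If $S$ consists of $m$ intervals $(a_i,b_i)$, the test function $f\prod\frac{z-b_i}{z-a_i}$ shows that no eigenfunction vanishes at all the $a_i$. So multiplicities are at most $m$.
\end{rem}

\section{Several bands and theta functions}

\subsection{The spectral curve}
From now on $S$ is a union of $m$ bounded open intervals with disjoint closures. The measure $d\mu=w\,dx+d\mu_s$, with $\mu_s$ singular, is in the \textbf{Szeg\H o class}:
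\[
\int\frac{d\mu}{1+x^2}<\infty,\qquad\int\frac{|\log w|}{1+x^2}\,dx<\infty .
\]
We take for $\HH$ the de Branges space $\HH_c$ of entire functions of exponential type at most $c$ in $L^2(\mu)$. Lebesgue measure gives the sinc kernel. Every Dirac operator with a square integrable potential has its spectral measure in this class \cite{Den}, and $\HH_c$ then corresponds to the time interval $(0,c)$.

We study the levels near $2c\tau$, where $\tau\in\R$. Let $u=u_\tau$ be the largest subharmonic function on $\C$ with
\[
u\le\tau1_S\ \text{ on }\R\setminus\partial S,\qquad u\le|\im z|+O(1).
\]
Let $E=E_\tau$ be the closure of the set where the first inequality is an equality, and put $\Omega=\C\setminus E$. By Perron's method $u$ is continuous, even in $\im z$ and harmonic in $\Omega$, and $\min(\tau,0)\le u-|\im z|\le\max(\tau,0)$. Let $\eta=\frac1{2\pi}\Delta u$. We call $\tau$ \textbf{regular} if $\tau\ne0$ and $E$ has no isolated point.

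\begin{lem}\label{L1}
All but at most $2m$ values of $\tau$ are regular. For regular $\tau$, the set $E$ consists of a pair of half-lines $E_0$ and finitely many compact intervals $E_1,\dots,E_g$. If $(a_j,b_j)$, $0\le j\le g$, are its gaps, then for some $d_j\in[a_j,b_j]$
\begin{equation}\label{du}
2\partial_zu=-i\prod_{j=0}^g\frac{z-d_j}{\sqrt{(z-a_j)(z-b_j)}},\qquad\im z>0 .
\end{equation}
The density of $\eta$ is of order $\dist^{-1/2}$ at the endpoints of $E$ in $\partial S$, and of order $\dist^{1/2}$ at the other endpoints. Near a regular value, $g$ is constant and $a_j,b_j,d_j$ depend continuously on $\tau$.
\end{lem}

\begin{proof}
The lower bound on $u$ gives $E\supset S^c$ for $\tau>0$ and $E\supset\overline S$ for $\tau<0$. Let $J$ be one of the remaining components of $\R\setminus\partial S$. In a gap of $E$ we have $u''(x)=-\int(x-x')^{-2}d\eta(x')<0$. Hence $E\cap J$ is empty, a point or an interval, and it stays away from $\partial S$. It is a half-line if $J$ is unbounded, because $u(Rz)/R\to|\im z|$ as $R\to\infty$.

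For $\tau<\tau'$ we have $0\le u_{\tau'}-u_\tau\le\tau'-\tau$. Suppose that $E\cap J$ is a point for two such values of the same sign. The difference is then harmonic in $(\C\setminus\R)\cup J$. If $\tau>0$ it attains the value $\tau'-\tau$ in $J$ but vanishes on $S^c$. If $\tau<0$ it attains the value $0$ in $J$ but equals $\tau'-\tau$ on $S$. Both contradict the maximum principle. There are $2m-1$ bounded components $J$, which gives the count.

The function $-2\partial_zu$ has positive imaginary part in the upper half-plane and tends to $i$ at $i\infty$. It is purely imaginary on $E$, and real and increasing in each gap. Its exponential Herglotz representation is \eqref{du}. If an end of the $j$-th gap is not in $\partial S$, the inequality $u\le\tau1_S$ forces $d_j$ to be that end. If both ends are in $\partial S$, then $u$ has equal values there and $d_j$ is interior. Continuity follows from $|u_{\tau'}-u_\tau|\le|\tau'-\tau|$, since $E$ is both the contact set and the support of $\eta$.
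\end{proof}

The \textbf{spectral curve} is the hyperelliptic curve $\mathcal R$ of genus $g$ branched at the endpoints of $E$. It is the double of $\Omega$. We regard $\partial\Omega$ as the union of its $g+1$ ovals, so that each interior point of $E$ has two sides $\pm$.

Let $P$ denote the Poisson integral in $\Omega$, and put $h_j=P[1_{E_j}]$. For $v$ harmonic in $\Omega$, let $\fl_j(v)$ be $\frac1{2\pi}$ times the outward flux of $\nabla v$ through a loop around $E_j$. For $1\le i,j\le g$ put
\[
\mathsf C_{ij}=-\fl_j(h_i)=\frac1{2\pi}\iint_\Omega\nabla h_i\cdot\nabla h_j,\qquad Q=\mathsf C^{-1},\qquad
\theta(\mathbf v)=\sum_{\mathbf k\in\Z^g}e^{\mathbf k\cdot\mathbf v-\mathbf k\cdot Q\mathbf k}.
\]
This is the Riemann theta function of $\mathcal R$, as we recall in Step 5 below. Let $D$ be the multivalued analytic function with $\log|D|=\frac12P[\log w]$. Define vectors $\mathbf n(c,\tau)$ and $\mathbf e$ by
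\[
n_j=c\,\eta(E_j)-\fl_j(\log|D|),\qquad e_j=\begin{cases}1,&E_j\subset\overline S,\\0,&\text{otherwise.}\end{cases}
\]
We call $\mu$ \textbf{admissible} at $\tau$ if it has no atoms at the endpoints of $E$, and $\log w\in L^p$ near these points for some $p>2$.

\subsection{Second general theorem -- the quantization condition}

\begin{thm}\label{T2}
Let $\tau$ be regular, and let $\mu$ be in the Szeg\H o class and admissible at $\tau$. Let $c\to\infty$ and $\tau_c\to\tau$ along a sequence for which $\mathbf n(c,\tau_c)\to\mathbf n$ modulo $\Z^g$. Then the numbers $t_k-2c\tau_c$ converge to the real roots $s$ of
\begin{equation}\label{quant}
\theta\big(2Q\mathbf n+(\pi i-s)\mathbf e\big)=0 .
\end{equation}
That is, for large $c$ a bounded interval whose endpoints are not roots contains exactly as many of these numbers as roots. A root is counted with the multiplicity of the corresponding point of the theta divisor.
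\end{thm}

Every sequence has a subsequence on which $\mathbf n(c,\tau_c)$ converges modulo $\Z^g$. So the theorem describes all levels with $t_k/2c$ in a compact set of regular admissible values. It gives $1-\lambda_k$ for $\tau>0$, and $\lambda_k$ for $\tau<0$, up to a factor $1+o(1)$. The wave function enters only through the $g$ numbers $\fl_j(\log|D|)$, and $\mu_s$ has no effect.

\begin{ex}
For the sinc kernel and the band-pass set $S=(-1,-a)\cup(a,1)$, a small $\tau>0$ gives $g=3$. The set $E$ has one interval in each band and the interval $[-a,a]$ between them. Here $\mathbf e=(1,0,1)$ and $n_j=c\,\eta(E_j)$.
\end{ex}

\subsection{Proof of Theorem \ref{T2}}
A subscript $c$ on $u,E,\Omega,\eta,P,D$ refers to $\tau_c$. Let $\Phi_c$ be the multivalued analytic function with real part $u_c$. We fix branches by joining the two half-planes through the leftmost gap, and take $\Phi_c$ real and $D_c,D$ positive there. On $E_c$ the boundary values are $\Phi_{c,\pm}=\tau_c1_S\pm i\vartheta_c$, where $d\vartheta_c=-\pi\,d\eta_c$ on $\R$. For $f\in\HH_c$ write $\tilde f=fe^{-c\tau_c1_S}\in L^2(\mu)$.

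The Poisson kernels of $\Omega_c$ converge pointwise. Locally uniformly in the pole, they are bounded by $C(1+\dist(x,\partial E_c)^{-1/2})/(1+x^2)$. So they converge in $L^q$ for $1\le q<2$, and admissibility gives $D_c\to D$ locally uniformly. Since $|D_c/D|=1$ on $E\cap E_c$, reflection shows that $D_c/D\to1$ up to the interior of $E$. In particular $c\,\eta_c(E_{c,j})$ has a limit $\chi_j$ modulo $1$.

Let $\mathcal L$ be the space of pairs $G=(G_+,G_-)$ on $E$ with
\[
\|G\|^2=\int_E\big(|G_+|^2+|G_-|^2\big)w\,dx<\infty .
\]
Let $\EE\subset\mathcal L$ be the closed subspace of multivalued functions of the Smirnov class in $\Omega$ that are multiplied by $e^{-2\pi i\chi_j}$ around $E_j$. Define $W_c:\mathcal L\to L^2(\mu)$ by
\[
W_cG=G_+e^{ic\vartheta_c}+G_-e^{-ic\vartheta_c}\quad\text{a.e. on }E,
\]
and $W_cG=0$ off $E$ and $\mu_s$-almost everywhere. By the Riemann--Lebesgue lemma, $\|W_cG\|\to\|G\|$. We shall show that the problem in $\HH_c$ converges to a problem in $\EE$, and then solve the latter.

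\medskip
\emph{Step 1: bounded sequences have limits in $\EE$.} Let $f_c\in\HH_c$ with $\int_{E\cup E_c}|\tilde f_c|^2w\,dx$ bounded. We claim that along a subsequence $H_c=f_ce^{-c\Phi_c}$ converges locally uniformly in $\Omega$ to some $H\in\EE$, which we call the \emph{limit} of $(f_c)$. Moreover
\begin{gather}
\langle\tilde f_c,W_cG\rangle\to\langle H,G\rangle\qquad\text{for all }G\in\mathcal L,\label{weak}\\
\log|f_c|\le c\,u+o(c)\qquad\text{locally uniformly in }\C.\label{upper}
\end{gather}

By the Szeg\H o condition $f_c$ is of Cartwright class. So $A_c=H_cD_c$ is in the Smirnov class of $\Omega_c$, and Jensen's inequality gives
\[
|A_c|^{1/2}\le P_c[\rho_c],\qquad \rho_c=\big(|\tilde f_c|^2w\big)^{1/4}1_{E_c}.
\]
The $\rho_c$ are bounded in $L^4$, and the kernels converge in $L^{4/3}$. So along a subsequence $A_c\to A$ with $|A|^{1/2}\le P[\rho]$ for some $\rho\in L^4$. Hence $A$ is in the Smirnov class.

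On a compact interval in the interior of $E$, the same inequality and the maximal theorem bound the nontangential maximal functions of $A_c$ in $L^2$. So the boundary values $A_{c,\pm}=\tilde f_ce^{\mp ic\vartheta_c}D_{c,\pm}$ converge weakly to $A_\pm$ there. This gives $H=A/D\in\EE$ and \eqref{weak}.

Finally, $\log|f_c|-cu_c\le2P_c[\rho_c]+\frac12P_c[|\log w|]$. The right side is positive and harmonic in each half-plane, and bounded at $\pm i$. So its area integrals over discs are bounded in $c$. The sub-mean value inequality on small discs gives \eqref{upper}.

\medskip
\emph{Step 2: every element of $\EE$ is attained.} We claim that for each $F\in\EE$ there are $f_c\in\HH_c$ with
\begin{equation}\label{strong}
\|\tilde f_c-W_cF\|_{L^2(\mu)}\to0 .
\end{equation}

Let $\varphi$ be a real smooth function with compact support in the interior of $E$, with $\int_{E_j}\varphi\equiv-\chi_j \pmod 1$ for $j\ge1$ and $\int\varphi=-1$. Put
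\[
F_\varphi(z)=\exp\int\log(z-x)\,\varphi(x)\,dx,
\]
with the phase chosen so that $F_\varphi>0$ in the leftmost gap. Then $|F_\varphi|\asymp(1+|z|)^{-1}$, and $F_\varphi$ is an outer element of $\EE$. Choose $\varphi_c\to\varphi$ smoothly, with supports in a fixed compact subset of the interior of $E$ and $\int\varphi_c=-1$, so that $N_c=c\eta_c+\varphi_c\,dx$ has integer mass on each bounded component of $E_c$. For large $c$ this measure is positive.

Starting from the endpoints, cut $E_c$ into intervals $J$ of $N_c$-mass one. Let $x_J$ be their centres of mass, and put
\[
\Delta_c(z)=\sum_J\int_J\log\Big|\frac{z-x_J}{z-x}\Big|\,dN_c(x).
\]
By Lemma \ref{L1}, the $i$-th interval from the nearest endpoint has length of order $c^{-b}i^{b-1}$ for $i\le c$, with $b=2$ or $b=2/3$. Later intervals have length of order $1/c$. The measures $N_c|_J$, rescaled to $[0,1]$, have densities bounded in $L^{3/2}$, so each term of $\Delta_c$ is bounded above by a constant. By Taylor's formula, a term is $O(|J|^2/\dist(z,J)^2)$ when $\dist(z,J)\gtrsim|J|$. In each component of $E_c$, the $l$-th interval counted from the one nearest to $z$ therefore contributes $O(l^{-4/3})$ for $l\ge2$. It follows that
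\begin{equation}\label{delta}
\Delta_c\le C\ \text{ on }\C,\qquad\Delta_c\to0\ \text{ locally uniformly in }\Omega .
\end{equation}

The function $cu_c+\log|F_{\varphi_c}|+\Delta_c$ has Riesz measure $\sum\delta_{x_J}$. So it equals $\log|p_c|$ for a real entire function $p_c$, which we take positive in the leftmost gap. By \eqref{delta}, $p_c\in\HH_c$ and $|\tilde p_c|\le C/(1+|x|)$. Also $\tilde p_c\to0$ pointwise off $E$.

Fix $x$ in the interior of $E$, and let $N_c(x)$ be the signed mass between the leftmost gap and $x$. After rescaling, the intervals near $x$ become unit intervals with uniform density. For those the sum equals $\log|2\cos\pi\xi|$ at a real point $\xi$. The bound $O(l^{-4/3})$ allows passage to the limit, and the sign is found by counting zeros. Since $F_{\varphi_c,+}e^{ic\vartheta_c}$ has argument $-\pi N_c(x)$, we get
\[
\tilde p_c(x)=2|F_\varphi(x)|\cos\pi N_c(x)+o(1)=F_{\varphi,+}e^{ic\vartheta_c}+F_{\varphi,-}e^{-ic\vartheta_c}+o(1).
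\]
Let $F$ be a linear combination of functions $F_\varphi$, and $f_c$ the same combination of the $p_c$. Dominated convergence gives
\[
\limsup\|\tilde f_c-W_cF\|^2\le2\int_E\big(|F_+|^2+|F_-|^2\big)\,d\mu_s .
\]

Let $\hat\mu$ be $\mu$ placed on both sides of $E$. By a diagonal argument, it now suffices to show that the closed span of the $F_\varphi$ in $L^2(\hat\mu)$ contains $\EE$, extended by zero on the singular part. Let $G$ be orthogonal to this span. Replace $\varphi$ by $\varphi+\varepsilon\xi'$, with $\xi$ smooth and compactly supported in the interior of $E$, and differentiate in $\varepsilon$. We find that the finite measure $F_\varphi\bar G\,d\hat\mu$ annihilates $\int\frac{\xi(x)}{z-x}dx$.

Let $\mathcal A$ be the set of functions holomorphic near $\overline\Omega\subset\mathcal R$ that vanish at the two points at infinity. Each is the Cauchy integral of its jump across $E$. The jump is $O(\dist^{1/2})$ at the endpoints and $O(1/|x|)$ at infinity, with the corresponding bounds on its derivative. So the Cauchy integrals of smooth cut-offs converge uniformly, and our measure annihilates $\mathcal A$. By the F.~and M.~Riesz theorem it is absolutely continuous. Thus $G=0$ on the singular part, and $G\perp F_\varphi\mathcal A$ in $\mathcal L$. Since $F_\varphi D$ is outer and $\mathcal A$ contains outer functions, $F_\varphi\mathcal A$ is dense in $\EE$ by Beurling's theorem. (See \cite{Fis} for both theorems on finitely connected domains.) This proves \eqref{strong}.

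\medskip
\emph{Step 3: compactness.} Suppose that $\|\tilde f_c\|\le1$ and the limit of $(f_c)$ is $0$. We claim that there are $f_c^*\in\HH_c$ with
\begin{equation}\label{split}
\|\tilde f_c^*-1_S\tilde f_c\|\to0 .
\end{equation}
Let $\Gamma$ consist of small disjoint loops, one around each $E_j\subset\overline S$. With $p_c$ from Step 2, put
\[
r_c(z)=\frac1{2\pi i}\oint_\Gamma\frac{f_c(\zeta)}{p_c(\zeta)}\,\frac{d\zeta}{z-\zeta},\qquad
f_c^*=\begin{cases}f_c+p_cr_c&\text{inside }\Gamma,\\ p_cr_c&\text{outside }\Gamma.\end{cases}
\]
By the residue theorem $f_c^*$ is a linear combination of the functions $p_c/(z-x_J)$, so it lies in $\HH_c$. By \eqref{delta}, $f_c/p_c\to0$ near $\Gamma$. Moving the contour slightly, we get $\sup|r_c|\to0$, and hence $\|\tilde p_cr_c\|\to0$. The real points outside $\partial S$ where $1_S$ differs from the indicator of the inside of $\Gamma$ form a bounded set. On this set $u-\tau1_S$ is bounded above by a negative constant, so $\tilde f_c\to0$ uniformly there by \eqref{upper}. This proves \eqref{split}.

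\medskip
\emph{Step 4: convergence of the spectra.} Let $T_c$ be the compression of $1_S$ to $\{\tilde f:f\in\HH_c\}$. Its eigenvalues are $1/(1+e^{-s})$ with $s=t_k-2c\tau_c$. Let $T$ be the compression of $1_S$ to $\EE$. Fix $q\in(0,1)$ and let $d=\dim\ker(T-q)$.

Let $TF=qF$, and take $f_c$ from \eqref{strong}. For any unit vectors $\tilde h_c$ with limit $H$, \eqref{weak} gives
\[
\langle(1_S-q)\tilde f_c,\tilde h_c\rangle\to\langle(1_S-q)F,H\rangle=0 .
\]
So $\|(T_c-q)\tilde f_c\|\to0$. Since $W_c$ is asymptotically isometric, at least $d$ eigenvalues of $T_c$ tend to $q$.

Conversely, suppose that along a subsequence $d'$ eigenvalues tend to $q$, and take orthonormal eigenvectors. By \eqref{weak} and \eqref{strong} their limits lie in $\ker(T-q)$. If the limits were linearly dependent, some unit combination $\tilde f_c$ would have limit $0$. Then \eqref{split} would give $(1_S-q)\tilde f_c=(T_c-q)\tilde f_c+o(1)\to0$, which is impossible for $0<q<1$. So $d'\le d$.

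\medskip
\emph{Step 5: the limit problem.} Let $q=1/(1+e^{-s})$. Multiply $F\in\EE$ by $D$, and by an analytic function of modulus $\exp(-\sum_j(Q\mathbf n)_jh_j)$. This cancels the multipliers. It maps $\EE$ onto the space $E^2$ of single-valued Smirnov functions whose boundary values are square integrable for $dx$. It takes $\ker(T-q)$ to $\mathcal N(\mathbf v)$ with $\mathbf v=2Q\mathbf n+(\pi i-s)\mathbf e$, where
\[
\mathcal N(\mathbf v)=\Big\{A\in E^2:\ \oint_{\partial\Omega}\gamma A\,\overline{A_1}\,|dz|=0\ \text{ for all }A_1\in E^2\Big\}.
\]
Here $\gamma=1$ on $E_0$ and $\gamma=e^{v_j}$ on $E_j$. It remains to prove that $\dim\mathcal N(\mathbf v)$ is the multiplicity of $\theta$ at $\mathbf v$.

By the converse of Cauchy's theorem \cite{Fis}, $A\in\mathcal N(\mathbf v)$ if and only if
\begin{equation}\label{glue}
\gamma A\,|dz|=\overline{B\,dz}\quad\text{on }\partial\Omega
\end{equation}
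for some $B\in E^2$. In a local coordinate on $\mathcal R$ that is real and increasing along $\partial\Omega$, this reads $\gamma A\sqrt{z'}=\overline{B\sqrt{z'}}$. So $A\sqrt{dz}$ and the mirror image of $B\sqrt{dz}$ join to a holomorphic section of a line bundle on $\mathcal R$. For $\mathbf v=0$ this bundle is a square root of the canonical bundle. In general it is twisted by the flat bundle with transition constant $e^{v_j}$ across the $j$-th oval.

Take the ovals over $E_1,\dots,E_g$ as $a$-cycles, and the doubles of disjoint arcs from $E_0$ to $E_j$ as $b$-cycles. The differentials $-2\sum_jQ_{ij}\,\partial h_j$ have $a$-periods $2\pi i\delta_{ij}$ and $b$-periods $-2Q_{ij}$. Hence $\theta$ is the Riemann theta function of $\mathcal R$, and the flat bundle is the point $\pm\mathbf v$ of the Jacobian. By Riemann's vanishing and singularity theorems \cite[Ch.~1]{Fay}, $\dim\mathcal N(\mathbf v)$ is the multiplicity of $\theta$ at $\mathbf v+\pi i\boldsymbol\delta'+Q\boldsymbol\delta''$, for some fixed $\boldsymbol\delta',\boldsymbol\delta''\in\{0,1\}^g$. We show that both vectors vanish. Let $\mathbf 1_j$ be the $j$-th unit vector.

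For real $\mathbf v$ we have $\gamma>0$, so $\mathcal N(\mathbf v)=0$. If $\delta'_j=1$, the real function $\theta(\mathbf v+\pi i\boldsymbol\delta'+Q\boldsymbol\delta'')$ changes sign under $\mathbf v\mapsto\mathbf v+2Q\mathbf 1_j$, and so has a real zero. Hence $\boldsymbol\delta'=0$.

If $\delta''_j=1$, the substitution $\mathbf k\mapsto\boldsymbol\delta''-\mathbf k$ shows that $\theta(\pi i\mathbf 1_j+Q\boldsymbol\delta'')=0$. So it is enough to check that $\mathcal N(\pi i\mathbf 1_j)=0$. In this case $\gamma=\pm1$, and \eqref{glue} says that $G=A\pm iB^\#$ satisfies $G_+=\mp i\gamma G_-$. Let $\alpha_l,\beta_l$ be the endpoints of $E_l$. For suitable signs, the function $X=\prod_{l=0}^g\big(\frac{z-\alpha_l}{z-\beta_l}\big)^{\pm1/4}$, cut along $E$, has the same jumps. The quotient $G/X$ has no jump, is integrable near the endpoints, and is square integrable near infinity. So it is an entire function vanishing at infinity, and $G=0$. Thus $A=0$, and $\boldsymbol\delta''=0$. \qed

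\subsection{One band}
Let $S=(-1,1)$. For $\tau<1$, $\tau\neq0$, Lemma \ref{L1} and symmetry give $2\partial_zu=-i\sqrt{(z^2-\alpha^2)/(z^2-1)}$ for some $\alpha>0$. Then $E_1=\{|x|\le\min(\alpha,1)\}$ and $E_0=\{|x|\ge\max(\alpha,1)\}$. Let $\langle\cdot\rangle_j$ be the mean over $E_j$ with respect to $dx/\sqrt{(x^2-1)(x^2-\alpha^2)}$. Here Theorem \ref{T1} also identifies the index of each level.

\begin{cor}\label{C1}
Define $\alpha=\alpha(k,c)$ by
\[
\frac c\pi\int_{E_1}\sqrt{\frac{\alpha^2-x^2}{1-x^2}}\,dx=k+\frac12 .
\]
Let $c\to\infty$ with $k/c$ tending to a limit in $(0,\infty)\setminus\{2/\pi\}$, and let $\mu$ be admissible at the limiting value of $\tau$. Then
\[
t_k=2c\int_\alpha^1\sqrt{\frac{x^2-\alpha^2}{1-x^2}}\,dx+\langle\log w\rangle_1-\langle\log w\rangle_0+o(1).
\]
\end{cor}

\begin{proof}
The first term is $2c\tau_c$, where $\tau_c$ corresponds to $\alpha$. Let $\zeta$ map $\Omega$ conformally onto $e^{-\ell}<|\zeta|<1$, with $E_1$ going to the inner circle. Then $Q=\ell$, and the means $\langle\cdot\rangle_j$ are means in $\arg\zeta$. With $\Lambda=\langle\log w\rangle_1-\langle\log w\rangle_0$ we get $n=k+\frac12+\frac\Lambda{2\ell}+o(1)$. The roots of \eqref{quant} are $\Lambda+2\ell\Z$. So there is an eigenfunction $f_c$ of level $2c\tau_c+\Lambda+o(1)$, and we must show that it has $k$ zeros in $S$.

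By Step 4 its limit $H$, after normalization, is an eigenvector of $T$. The operator $T$ is diagonal in the basis $\zeta^a\sqrt{\zeta'}/D$, with $s=-\ell(2a+1)$. So $HD$ is a nonzero multiple of $\zeta^a\sqrt{\zeta'}$ with $a=-\frac12-\frac\Lambda{2\ell}$. By the argument principle $f_c$ has $a+n+o(1)$, hence $k$, zeros inside $\Gamma$.

The function $H$ has no zeros in $\Omega$. So the count in $S$ can differ from $k$ only through a zero $z_c\to\pm1$, lying in $S$ if $\tau>0$ and in $S^c$ if $\tau<0$. Consider the integrals of $|\tilde f_c|^2(x-z_c)^{-2}d\mu$ over $S$ and over $S^c$. The one over the set containing $z_c$ is bounded, by \eqref{upper} and the maximum principle. The other tends to infinity by \eqref{weak}, because $|H|^2w\asymp|x\mp1|^{-1/2}$ near $\pm1$. This contradicts the sign in \eqref{sign}.
\end{proof}

\section{The top of the spectrum}

\subsection{Third general theorem -- the formula of Fuchs}
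For large $\tau$ we have $E=S^c$, and $u=u_*$ does not depend on $\tau$. Put $\tau_*=\max_Su_*$. Suppose that the maximum is attained at a single point $x_*$, and let $\kappa=-u_*''(x_*)>0$. Let $c\to\infty$ along a sequence for which the $c\,\eta(E_j)$ converge modulo $1$. With $\EE$ as above, put
\[
\gamma_k=\max\Big\{\tfrac1{k!}|F^{(k)}(x_*)|:\ F\in\EE,\ \|F\|=1,\ F=O\big((z-x_*)^k\big)\Big\}.
\]

\begin{thm}\label{T3}
Let $\mu$ be in the Szeg\H o class and admissible for large $\tau$. Suppose that near $x_*$ it is absolutely continuous, with $w\sim w_0|x-x_*|^{2\beta}$, $w_0>0$ and $\beta>-\frac12$. Put $b_k=\lfloor k/2\rfloor!\;\Gamma(\lceil k/2\rceil+\beta+\frac12)$. Then for fixed $k$
\[
1-\lambda_k\sim\frac{(\kappa c)^{k+\beta+1/2}}{w_0\,b_k\,\gamma_k^2}\,e^{-2c\tau_*}.
\]
For $S=(-1,1)$ no subsequence is needed, $x_*=0$, and
\begin{equation}\label{gf}
1-\lambda_k\sim\frac{4^{k+1}\pi\,\mathcal G}{w_0\,b_k}\,c^{k+\beta+1/2}e^{-2c},\qquad
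\mathcal G=\exp\Big(\frac1\pi\int_{|x|>1}\frac{\log w\,dx}{|x|\sqrt{x^2-1}}\Big).
\end{equation}
\end{thm}

\begin{proof}
Give $\HH_c$ the norm of $L^2(S^c,\mu)$, and apply Steps 1 and 2 with a fixed $\tau>\tau_*$. Put $\varepsilon=(\kappa c)^{-1/2}$ and $x=x_*+\varepsilon\xi$. Let $\pi_k$ be the monic orthogonal polynomial for the weight $|\xi|^{2\beta}e^{-\xi^2}$; its squared norm is $b_k$. Let
\[
I(f)=\frac{e^{-2c\tau_*}}{w_0\,\varepsilon^{2k+2\beta+1}}\int_S|f|^2d\mu .
\]
We must show that the $k$-th min-max value of $I$ tends to $b_k\gamma_k^2$. For unit vectors, \eqref{upper} shows that only a fixed small neighbourhood of $x_*$ contributes to $I$. There $|f_c|=|H_c|e^{cu_*}$.

For the upper bound, let $f_c$ be unit vectors that vanish at the $k$ points where $\pi_k(\xi)=0$. Their limit $H$ vanishes to order $k$ at $x_*$, and $\|H\|\le1$ by \eqref{weak}. Also $H_c/(\varepsilon^k\pi_k(\xi))\to H/(x-x_*)^k$ uniformly near $x_*$. Laplace's method gives $\limsup I(f_c)\le b_k\gamma_k^2$.

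For the lower bound, let $F_0,\dots,F_k$ be extremal functions for $\gamma_0,\dots,\gamma_k$. They are orthonormal. Let $f_c$ be unit vectors in the $(k+1)$-dimensional span of their approximants \eqref{strong}. The limit $H$ is then a unit vector in the span of the $F_j$. Let $a_{c,i}$ be the Taylor coefficients of $H_c$ at $x_*$. For bounded $\xi$,
\[
\varepsilon^{-k}H_c=\sum_{i\le k}a_{c,i}\,\varepsilon^{i-k}\xi^i+o(1).
\]
If $I(f_c)$ is bounded, so are the coefficients of this polynomial. Then $H$ vanishes to order $k$, so it is a unimodular multiple of $F_k$, and $|a_{c,k}|\to\gamma_k$. Fatou's lemma and the minimal property of $\pi_k$ give $\liminf I(f_c)\ge b_k\gamma_k^2$.

For $S=(-1,1)$ we have $u_*=\operatorname{Re}\sqrt{1-z^2}$, so $\tau_*=\kappa=1$. The map $\zeta=z/(1+\sqrt{1-z^2})$ takes $\Omega$ onto the disc, and $F_k=\zeta^k\sqrt{\zeta'/2\pi}\,/D$. Since $\zeta'(0)=\frac12$ and $D(0)^2=\mathcal G$, we get $\gamma_k^{-2}=4^{k+1}\pi\mathcal G$.
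\end{proof}

For $w=1$ we have $b_k=\sqrt\pi\,k!\,2^{-k}$, and \eqref{gf} is \eqref{fuchs}.

\subsection{Rational solutions of the KdV equation}
Let $V(y)=\sum_i2(y-y_i)^{-2}$ be a real rational KdV potential \cite{AMM}. After a translation it is smooth and positive on $y\ge0$. Consider $-\partial_y^2\psi+V\psi=z^2\psi$ with the Neumann condition at $0$, and let $\psi_+\sim e^{izy}$ be the Jost solution. The spectral density in $z$ is proportional to the even rational function $w=z^2/|\partial_y\psi_+(0,z)|^2$. The transforms of $L^2(0,c)$ are the even elements of $\HH_c$.

By Theorem \ref{T1}, $f_k$ has parity $(-1)^k$. So the eigenvalues for the time interval $(0,c)$ and the band $0<z^2<1$ are the $\lambda_{2j}$. They are given by Corollary \ref{C1} and \eqref{gf}.

\begin{ex}
For $V=2(y+r)^{-2}$ with $r>0$ we have $\psi_+=e^{izy}\big(1+\frac i{z(y+r)}\big)$. Hence
\[
w=\frac{r^4z^4}{r^4z^4-r^2z^2+1},\qquad
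1-\lambda_{2j}\sim\frac{4^{2j+1}\pi\,\mathcal G}{r^4\,j!\,\Gamma(j+\frac52)}\,c^{2j+5/2}e^{-2c}.
\]
\end{ex}

\section{Concluding remarks}
Simplicity, oscillation, stability and sharp eigenvalue asymptotics do not require bispectrality. The first three come from the positivity of $\omega\nu_t$. The last comes from a finite-gap spectral curve, which depends on the bands and the level but not on the wave function.

Three things are not covered. Theorem \ref{T2} excludes the finitely many non-regular rates, among them the plunge region $\tau=0$ of \cite{LW}; of these, Theorem \ref{T3} treats only the top one, for fixed $k$. For several bands, Theorem \ref{T2} locates the levels but does not give their indices. Finally, the kernels of \cite{CGYZ} that are not de Branges kernels, in particular the non-self-adjoint ones, lie outside our method.

\end{document}
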